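\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\begin{document}
\title{Independence of cusps on dynatomic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

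\begin{abstract}
We study the cusps of the dynatomic curves $X_1(n)$ and $X_0(n)$, which parametrize quadratic polynomials with a marked point, or cycle, of period $n$. We show that the cusps generate a subgroup of the Jacobian whose rank is asymptotic to the number of cusps. Thus the analog of the Manin--Drinfeld theorem fails asymptotically as badly as it can, and the Mordell--Weil ranks of these Jacobians over $\Q$ grow at least exponentially in $n$. We also show that units on $Y_1(n)$ account for a vanishing fraction of the unit rank of a dynatomic number field.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

\subsection{Dynatomic curves and their cusps}
Periodic points of the polynomials $f_c(z)=z^2+c$ behave in many ways like torsion points of elliptic curves, and they have their own modular curves. The $n$th \emph{dynatomic polynomial}
\[
\Phi_n(z,c)=\prod_{d\mid n}\bigl(f_c^d(z)-z\bigr)^{\mu(n/d)}\in\Z[z,c]
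\]
defines an affine curve $Y_1(n)$ over $\Q$. Its quotient by the automorphism $\sigma(z,c)=(f_c(z),c)$ is denoted $Y_0(n)$. We write $X_i(n)$ for the smooth completion of $Y_i(n)$, and $J_i(n)$ for its Jacobian. The points of $X_i(n)\setminus Y_i(n)$ are the \emph{cusps}. They are all rational, and their number is asymptotic to $2^{n-1}$ on $X_1(n)$ and to $2^{n-1}/n$ on $X_0(n)$. Differences of cusps generate the \emph{cuspidal group} $C_i(n)\subseteq J_i(n)(\Q)$.

The cuspidal group of a classical modular curve is finite, by Manin \cite{Manin} and Drinfeld \cite{Drinfeld}. The size of $C_i(n)$ is relevant to the conjecture of Flynn, Poonen and Schaefer \cite{FPS} that no quadratic polynomial over $\Q$ has a rational cycle of length at least $4$. Indeed, Stoll \cite[Sec.~5]{Stoll} has proposed to attack this conjecture for large $n$ by applying Chabauty's method to $C_1(n)$. Here is what is known about the rank.
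\begin{itemize}
\item For $n\le3$ the curves are rational. Morton \cite{Morton4} identified $X_1(4)$ with a classical modular curve of level $16$, whose Jacobian has rank zero.
\item Flynn--Poonen--Schaefer \cite{FPS} showed that $J_0(5)(\Q)\cong\Z$. The three cusps of $X_0(5)$ therefore generate a group of rank $1$.
\item Stoll \cite{Stoll} computed that the five cusps of $X_0(6)$ generate a group of rank $3$.
\item For general $n$, the \emph{dynamical units} of Narkiewicz \cite{Narkiewicz} and Morton--Silverman \cite{MS} give relations among cusps; see also Doyle--Fili--Hyde \cite{DFH}. These bound the rank from above. They do not give all relations when $n=6$ \cite[Sec.~3]{Stoll}.
\item In work relating long rational cycles to Jacobians of large rank, R.~Zhang \cite{Zhang} gives lower bounds for the ranks of cyclotomic factors of dynatomic Jacobians. These bounds are at most linear in $n$.
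\end{itemize}

\subsection{Summary of results}
The rank of $C_i(n)$ is less than the number of cusps. We show that this trivial bound is asymptotically sharp.

\begin{thm}\label{thm:Main}
As $n\to\infty$,
\[
\rank C_1(n)=(1+o(1))\,2^{n-1}\qquad\text{and}\qquad\rank C_0(n)=(1+o(1))\,\frac{2^{n-1}}{n}.
\]
\end{thm}

In other words, one may discard a proportion $o(1)$ of the cusps so that no nonzero divisor supported on the others is principal. We know of no earlier lower bound for these ranks that holds for all large $n$. The genera of $X_1(n)$ and $X_0(n)$ are asymptotic to $n2^{n-2}$ and $2^{n-2}$ \cite{Bousch,MortonCurves}, so we obtain:

\begin{cor}
For $i\in\{0,1\}$, we have $\rank J_i(n)(\Q)\ge(2-o(1))\dim J_i(n)/n$.
\end{cor}

Relations among cusps are divisors of invertible regular functions, and we prove Theorem \ref{thm:Main} in the following equivalent form.

\begin{thm}\label{thm:Units}
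The group $\cO(Y_1(n))^\times/\Q^\times$ has rank $o(2^n)$, and the group $\cO(Y_0(n))^\times/\Q^\times$ has rank $o(2^n/n)$.
\end{thm}

Cyclotomic units have finite index in the unit group of a cyclotomic field. It follows from Theorem \ref{thm:Units} that units defined on all of $Y_1(n)$ cannot play the same role for dynatomic fields.

\begin{cor}\label{cor:Fields}
Let $c\in\Q$ be such that $K=\Q[z]/(\Phi_n(z,c))$ is a field. The units of $\cO_K$ that are specializations of elements of $\cO(Y_1(n))^\times$ form a group of rank $o(\rank\cO_K^\times)$, uniformly in $c$.
\end{cor}

These results are asymptotic. We do not determine the exact unit group of $Y_1(n)$ for any new value of $n$.

\subsection{Comparison of the finite and infinite places}\label{sec:Comparison}
We use the coordinate $\lambda$ defined by $c=\lambda/2-\lambda^2/4$. At each cusp, a unit $u$ has a leading term $\ell\lambda^m$ with $\ell\in\Q^\times$. We study the numbers $\ell$ one place of $\Q$ at a time.

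\subsubsection*{Finite places}
The $p$-adic valuation of $\ell$ depends only on the irreducible component modulo $p$ that contains the cusp. Such components were studied in \cite{DKOPRW} and \cite{DoylePoonen}. We do not need the reductions to be irreducible. We show that all primes together impose few linear conditions on the cusps. The estimate used for small primes is an elementary version of the energy method of Favre--Rivera-Letelier \cite{FRL}.

\subsubsection*{The infinite place}
Once these conditions are imposed, we are left with harmonic functions that behave like $m\log|\lambda|+o(1)$ at each cusp. In the $\lambda$-plane the Mandelbrot set has capacity $2$, and so the Dirichlet energy of such a function is exactly $(\log2)\sum m^2$. This identity is a concrete instance of the equality case in the Hodge index theorem of Faltings \cite{Faltings} and Hriljac \cite{Hriljac}, though we do not use that theorem.

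It remains to show that few functions have so little energy. The sheets of $Y_1(n)$ can be labelled by itineraries outside the Mandelbrot set, as in Lau--Schleicher \cite{LS}, and by external angles over a hyperbolic component. The two labellings can be compared at each irrational boundary point of the component. We show that the comparison changes almost completely from one boundary point to another, and that this forces most functions to have large energy.

\subsection{Notation and conventions}
Throughout, $n\ge3$. Asymptotic notation refers to $n\to\infty$, and implied constants are absolute unless we say otherwise. We write $M$ for the Mandelbrot set.

Let $\Omega=\{\pm1\}^{\Z/n\Z}$. We call its elements \emph{words}, and let $\sigma$ act on them by $(\sigma s)_i=s_{i+1}$. Let $\Sigma\subseteq\Omega$ be the set of words of exact period $n$, so that $|\Omega\setminus\Sigma|<2^{n/2+1}$. For $s\ne s'$, let $\pre(s,s')$ be the least $i\ge0$ with $s_i\ne s_i'$. The letter $\Gamma$ denotes either the trivial group or the group $\langle\sigma\rangle$ of order $n$. It acts freely on $\Sigma$.

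\section{Dynatomic curves and their expansions at infinity}\label{sec:Curves}

\subsection{Setup}\label{sec:Setup}
Write $Y=Y_1(n)$, so that $Y/\Gamma$ is $Y_1(n)$ or $Y_0(n)$. We use the following standard facts.
\begin{itemize}
\item[(D1)] $Y$ is smooth and geometrically irreducible \cite{DH,Bousch,LS,BuffTan}.
\item[(D2)] Let $z\in\C$ have exact period $d\mid n$ under $f_c$, with multiplier $\rho$. Then $\Phi_n(z,c)=0$ if and only if $d=n$ or $\rho$ is a primitive $(n/d)$th root of unity \cite[Thm.~4.5]{Silverman}.
\item[(D3)] The map $f_c$ has at most one non-repelling cycle in $\C$, and has none if $c\notin M$. If $c\in M$, then $|c|\le2$ and all periodic points satisfy $|z|\le2$ \cite{DH}.
\end{itemize}
The projection $(z,c)\mapsto c$ from $Y$ can ramify only at parabolic periodic points. By (D2) and (D3), it is also unramified over $c=1/4$.

Set $c=\lambda/2-\lambda^2/4$ and $z=w+\lambda/2$. This conjugates $f_c$ to $g(w)=w^2+\lambda w$. Write
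\[
G=g^n(w)-w=F\cdot Q,\qquad F=\Phi_n\bigl(w+\tfrac\lambda2,\ \tfrac\lambda2-\tfrac{\lambda^2}4\bigr).
\]
Here $F$ is the $n$th dynatomic polynomial of $g$, so $F$ and $Q$ lie in $\Z[\lambda,w]$ and are monic in $w$. The curve $Y'=\{F=0\}$ is a double cover of $Y$.

\begin{obs}\label{obs:Smooth}
At a complex point where $F=F_w=0$, we have $F_\lambda\ne0$. Indeed, $\lambda\ne1$ there, because $Y$ is unramified over $c=1/4$. Hence $F_\lambda=\frac{1-\lambda}2\,\partial_c\Phi_n\neq0$ by (D1).
\end{obs}

\subsection{Branches at infinity}
The description of the cusps by words goes back to Bousch \cite{Bousch} and Morton \cite{MortonCurves}. We need a version that is valid over $\Z$.

\begin{lem}\label{lem:Branches}
There is a unique family of series $w_s=\sum_{k\ge0}b_k(s)\lambda^{1-k}\in\Z((1/\lambda))$, for $s\in\Omega$, with $b_0(s)=(s_0-1)/2$ and $g(w_s)=w_{\sigma s}$. Moreover:
\begin{enumerate}
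\item $b_k(s)-\frac12s_0s_1\cdots s_k$ is a function of $s_0,\ldots,s_{k-1}$, independent of $n$.
\item If $s\ne s'$, then $w_s-w_{s'}$ has leading term $\pm\lambda^{1-\pre(s,s')}$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparing coefficients, the equation $g(w_s)=w_{\sigma s}$ becomes the recursion
\[
b_k(s)=s_0\Bigl(b_{k-1}(\sigma s)-\sum_{0<i<k}b_i(s)b_{k-i}(s)\Bigr)\qquad(k\ge1).
\]
This gives existence, uniqueness and (1). Part (2) is clear if $s_0\ne s_0'$. Otherwise it follows by induction from $w_{\sigma s}-w_{\sigma s'}=(w_s-w_{s'})(w_s+w_{s'}+\lambda)$, since the last factor has leading term $s_0\lambda$.
\end{proof}

Thus $G=\prod_{s\in\Omega}(w-w_s)$ and $F=\prod_{s\in\Sigma}(w-w_s)$, and the series $w_s$ remain distinct modulo every prime.

\subsection{Cusps and units}
Put $z_s=w_s+\lambda/2=s_0\lambda/2+\cdots$. The involution $\lambda\mapsto2-\lambda$ of $\Q((1/\lambda))$ has fixed field $\Q((1/c))$, and it exchanges $z_s$ with $z_{-s}$. The cusps of $Y$ therefore correspond to the pairs $\{s,-s\}\subseteq\Sigma$. Each is rational, with uniformizer $1/\lambda$. The cusps of $Y/\Gamma$ correspond to the orbits of $\pm\Gamma$ on $\Sigma$. At most $2^{n/2}$ words $s\in\Sigma$ are shifts of $-s$, so there are $(1+o(1))2^{n-1}/|\Gamma|$ orbits.

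Let $U_\Gamma=\cO(Y/\Gamma)^\times/\Q^\times$, and let $C_\Gamma$ be the cuspidal group of $Y/\Gamma$. Taking divisors identifies $U_\Gamma$ with the group of principal divisors supported on the cusps. Hence
\begin{equation}\label{eq:Ranks}
\rank C_\Gamma+\rank U_\Gamma=|\Sigma/{\pm\Gamma}|-1.
\end{equation}
For $u\in\cO(Y)^\times$ and $s\in\Sigma$, we write
\[
u(z_s,c)=\ell_s(u)\,\lambda^{m_s(u)}\bigl(1+O(1/\lambda)\bigr),\qquad\ell_s(u)\in\Q^\times,\quad m_s(u)\in\Z.
\]
If $u$ is $\Gamma$-invariant, so are the functions $s\mapsto\ell_s(u)$ and $s\mapsto m_s(u)$.

\section{Local analysis at the finite places}\label{sec:Finite}
In this section we show that the vectors $(\log|\ell_s(u)|)_{s\in\Sigma}$ span a small subspace of $\R^\Sigma$.

\subsection{Blocks}
Let $p$ be a prime. For $T\subseteq\Sigma$, let $P_T$ be the reduction modulo $p$ of $\prod_{s\in T}(w-w_s)$. We call $T$ \emph{$p$-closed} if $P_T\in\F_p[\lambda,w]$. A minimal nonempty $p$-closed set is a \emph{$p$-block}. The $p$-blocks correspond to the irreducible factors of $F$ modulo $p$, that is, to the Galois orbits of its roots over $\F_p(\lambda)$. They partition $\Sigma$, and they are permuted by $\sigma$.

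\begin{lem}\label{lem:Valuation}
For $u\in\cO(Y)^\times$, the function $s\mapsto v_p(\ell_s(u))$ is constant on each $p$-block.
\end{lem}

\begin{proof}
Let $A=\Z_{(p)}[\lambda,w]/(F)$ and $\Lambda=\Z_{(p)}((1/\lambda))$. We regard $u$ as a unit of $A[1/p]$. Each $s\in\Sigma$ gives a homomorphism $\iota_s:A\to\Lambda$ with $w\mapsto w_s$. Let $v$ be the valuation on $\Lambda[1/p]$ given by the least $p$-adic valuation of a coefficient.

Write $\iota_s(u)=\ell_s(u)\lambda^{m_s(u)}y$. Both $y$ and $1/y$ lie in $\Lambda[1/p]$ and have leading coefficient $1$. Thus $v(y)\le0$ and $v(1/y)\le0$, so $v(y)=0$ and $v(\iota_s(u))=v_p(\ell_s(u))$.

Let $S$ be the block containing $s$. The kernel of $\iota_s$ modulo $p$ is the prime ideal $\mathfrak p=(p,P_S)$. Since $F$ is squarefree modulo $p$, the maximal ideal of $A_{\mathfrak p}$ is generated by $p$. So $A_{\mathfrak p}$ is a discrete valuation ring, and $u=p^ja/b$ in its fraction field, with $a,b\in A\setminus\mathfrak p$. Then $v(\iota_s(u))=j$, which depends only on $S$.
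\end{proof}

\subsection{Degrees of discriminants and resultants}
For $T\subseteq\Sigma$, let $\delta(T)$, $\chi(T)$ and $\eta(T)$ be the sums of $1-\pre(s,s')$ over the ordered pairs of distinct words with $s\in T$, and with $s'$ in $T$, in $\Sigma\setminus T$, and in $\Omega\setminus\Sigma$ respectively. For any $s\in\Omega$ we have $\sum_{s'\ne s}\pre(s,s')=\sum_{j=1}^n(2^{n-j}-1)$. Therefore
\begin{equation}\label{eq:Total}
\sum_{s'\in\Omega\setminus\{s\}}\bigl(1-\pre(s,s')\bigr)=n\qquad\text{and}\qquad\delta(T)+\chi(T)+\eta(T)=n|T|.
\end{equation}

\begin{obs}\label{obs:Positive}
Suppose $T$ is $p$-closed. By Lemma \ref{lem:Branches}(2), the numbers $\delta(T)$, $\chi(T)$, $\eta(T)$ are the degrees of three nonzero polynomials in $\F_p[\lambda]$: the discriminant of $P_T$, its resultant with $P_{\Sigma\setminus T}$, and its resultant with $Q$. In particular they are nonnegative.
\end{obs}

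For $v\in\{\pm1\}^j$, let $T_v$ be the number of words in $T$ that begin with $v$. Counting pairs with a common initial segment gives
\begin{align}
\delta(T)&=|T|^2-|T|-\sum_{j=1}^n\Bigl(\sum_{v\in\{\pm1\}^j}T_v^2-|T|\Bigr)\label{eq:Delta1}\\
&=(n-1)|T|+2^{-n}|T|^2-\sum_{j=1}^n\sum_{v\in\{\pm1\}^j}\bigl(T_v-2^{-j}|T|\bigr)^2.\label{eq:Delta2}
\end{align}

\begin{lem}\label{lem:FewBlocks}
For every prime $p$, there are at most $17n2^{2n/3}$ $p$-blocks.
\end{lem}

\begin{proof}
Let $K=2^{n/3}$, and choose $j\le n$ with $2K\le2^j<4K$. Fix $v\in\{\pm1\}^j$. Let $T$ be the union of the blocks of size at most $K$ that contain a word beginning with $v$. Then $|T|\le KT_v$, so $T_v-2^{-j}|T|\ge T_v/2$. Since $\delta(T)\ge0$, equation \eqref{eq:Delta2} gives $T_v^2/4\le n|T|\le nKT_v$. Thus $T_v\le4nK$. Summing over $v$, at most $16nK^2$ words lie in blocks of size at most $K$. There are at most $2^n/K$ other blocks.
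\end{proof}

\begin{lem}\label{lem:Crossing}
For all sufficiently large $n$, every prime $p$, and every $p$-closed $T$ with $|T|\le2^{n-1}$, we have
\[
\chi(T)\ge\min\bigl(n|T|/5,\ 2^{3n/4-1}\bigr).
\]
\end{lem}

\begin{proof}
Suppose $|T|\le2^J$ for an integer $J\le n$. In \eqref{eq:Delta1}, drop the terms with $j>J$, and use $\sum_vT_v^2\ge2^{-j}|T|^2$ in the others. This gives $\delta(T)\le(J-1)|T|+2^{-J}|T|^2\le J|T|$.

We bound $\eta(T)$ in two ways. First, $Q$ divides the product of the polynomials $g^{n/q}(w)-w$ over the primes $q\mid n$. Each of these has degree at most $1$ in $\lambda$ when evaluated at $w_s$. Taking resultants with $P_T$ gives $\eta(T)\le|T|\log_2n$. Second, $\eta(T)\le\eta(\Sigma)$ by Observation \ref{obs:Positive} applied to $\Sigma\setminus T$. Summing the first formula in \eqref{eq:Total} over $s\in\Omega\setminus\Sigma$ shows that $\eta(\Sigma)$ and the degree of the discriminant of $Q$ add up to $n|\Omega\setminus\Sigma|$. So $\eta(T)\le n2^{n/2+1}$.

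Now apply \eqref{eq:Total}. If $|T|\le2^{3n/4}$, we get $\chi(T)\ge|T|(n/4-1-\log_2n)$. Otherwise we take $J=n-1$ and get $\chi(T)\ge|T|-n2^{n/2+1}$.
\end{proof}

\subsection{A bound over all primes}
Components of $F=0$ modulo $p$ meet at singular points. We now bound the number of these for all $p$ at once.

\begin{lem}\label{lem:Budget}
For each prime $p$, let $\cP_p$ be a partition of $\Sigma$ into $p$-closed sets. Then
\[
\sum_p\log p\sum_{T\in\cP_p}\chi(T)=O(n^22^n).
\]
\end{lem}

\begin{proof}
Let $B=\Z[\lambda,w]/(F,F_w)$. This is the cokernel of multiplication by $F_w$ on the free $\Z[\lambda]$-module $\Z[\lambda,w]/(F)$. By Lemma \ref{lem:Branches}(2), the determinant of that map has leading coefficient $\pm1$ and degree $D=\delta(\Sigma)\le n2^n$. So $B$ is finitely generated over $\Z$, and it has dimension $D$ after tensoring with any field. Hence $B$ is free of rank $D$. Let $\cN\in\Z$ be the determinant of multiplication by $F_\lambda$ on $B$. Then $\cN=\prod_yF_\lambda(y)$, where $y$ runs over the $D$ complex points of $\operatorname{Spec}B$, with multiplicity. By Observation \ref{obs:Smooth}, $\cN\ne0$.

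\smallskip\noindent\emph{A lower bound for $v_p(\cN)$.} By the Smith normal form,
\[
v_p(\cN)\ge\dim_{\F_p}\F_p[\lambda,w]/(F,F_w,F_\lambda).
\]
Let $F\equiv P_1\cdots P_r$ be the factorization given by $\cP_p$. For $t\le r$, let $I_t$ be the ideal generated by the products $P_1\cdots P_t/P_i$ with $i\le t$. Then $(F,F_w,F_\lambda)\subseteq I_r$. The $P_i$ are pairwise coprime, so $(I_t:P_t)=I_{t-1}$ and $I_t+(P_t)=(P_t,P_1\cdots P_{t-1})$. By induction, the colength of $I_r$ is the sum over $i<j$ of the degrees of the resultants of $P_i$ and $P_j$. Thus
\[
v_p(\cN)\ge\tfrac12\sum_{T\in\cP_p}\chi(T).
\]

\smallskip\noindent\emph{An upper bound for $|\cN|$.} Let $y$ be a complex point of $\operatorname{Spec}B$; its coordinates are algebraic integers. If $Q(y)\ne0$, we use the identity $G_\lambda(y)=F_\lambda(y)Q(y)$. If $Q(y)=0$, we use instead $G_{\lambda w}(y)=F_\lambda(y)Q_w(y)$. In the second case $Q_w(y)\ne0$. Indeed, by (D2) the point then has exact period $d<n$ and multiplier different from $1$, so it is a simple root of the $d$th dynatomic polynomial, and no other dynatomic factor of $Q$ vanishes there.

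The product over all $y$ of the factors $Q(y)$ or $Q_w(y)$ is a nonzero Galois-invariant algebraic integer. So $|\cN|\le\prod_y\max(|G_\lambda(y)|,|G_{\lambda w}(y)|)$. Each $y$ is a parabolic periodic point. By (D3), $|\lambda|\le4$ and its orbit lies in $|w|\le4$. By the chain rule, the first and second derivatives of $G$ at $y$ are at most $e^{O(n)}$. Hence $\log|\cN|=O(nD)=O(n^22^n)$.
\end{proof}

\subsection{Small blocks at large primes}
For $d\ge1$, let $Z_d$ be the set of $s\in\Sigma$ such that, for some prime $p>2^{n/4}$, the $p$-block of $s$ meets at most $d$ orbits of $\sigma$. This set is $\sigma$-stable.

\begin{lem}\label{lem:SmallBlocks}
For fixed $d$, we have $|Z_d|=o(2^n)$.
\end{lem}

\begin{proof}
Consider a series $\tau=\sum_{k\ge0}a_k\lambda^{1-k}$ with indeterminate coefficients. Form the matrix whose rows list the coefficients of the series $\tau^i\lambda^j$, for $i,j\ge0$ and $i+j\le d$. Some specialization of $\tau$ is transcendental over $\Q(\lambda)$, so this matrix has a nonzero maximal minor $\Delta\in\Z[a_0,\ldots,a_L]$. We fix one; it depends only on $d$.

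For $s\in\Omega$, let $\tau_s=\sum_{i=0}^{n-1}w_{\sigma^is}$. Its coefficients are $a_k(s)=\sum_ib_k(\sigma^is)$. Put $a(s)=(a_0(s),\ldots,a_L(s))$. Suppose $s\in Z_d$, with corresponding prime $p$. Modulo $p$, the element $\tau_s$ is integral over $\F_p[\lambda]$ and has at most $d$ conjugates, all of the form $\tau_{s'}$. Each has degree at most $1$ in $\lambda$. So the minimal polynomial of $\tau_s$ has total degree at most $d$, and $p\mid\Delta(a(s))$. But $|\Delta(a(s))|$ is bounded by a polynomial in $n$. For large $n$ we conclude that $\Delta(a(s))=0$.

It remains to show that this equation holds with probability $o(1)$ for uniformly random $s\in\Omega$. Let $\bar a$ be the mean of $a(s)$. By the central limit theorem for finitely dependent sequences \cite{HR}, the vector $V_n=(a(s)-\bar a)/\sqrt n$ converges in law to a Gaussian vector $V$. We claim that $V$ is nondegenerate. Expand $\sum_{j\le k}t_ja_j(s)$, with $t_k\ne0$, in the orthonormal basis of squarefree monomials in the $s_i$. For large $n$, Lemma \ref{lem:Branches}(1) shows that each of the $n$ monomials $s_i\cdots s_{i+k}$ has coefficient $t_k/2$. So the variance is at least $nt_k^2/4$, which proves the claim.

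Let $\Delta_n(x)$ be the polynomial $\Delta(\bar a+\sqrt n\,x)$, scaled so that its largest coefficient has absolute value $1$. Every subsequence has a further subsequence along which $\Delta_n$ tends to a nonzero polynomial $\Delta_\infty$. Along it, $\Delta_n(V_n)$ converges in law to $\Delta_\infty(V)$, which is almost surely nonzero. Hence the probability that $\Delta_n(V_n)=0$ tends to zero.
\end{proof}

\subsection{Summary of the analysis at finite places}
Combining the lemmas above gives the following.

\begin{prop}\label{prop:Finite}
There is a subspace $E_\Gamma\subseteq\R^\Sigma$ of dimension $o(2^n/|\Gamma|)$ that contains $(\log|\ell_s(u)|)_{s\in\Sigma}$ for every $u\in\cO(Y/\Gamma)^\times$.
\end{prop}

\begin{proof}
Let $\cP_p$ be the partition of $\Sigma$ into minimal nonempty $\Gamma$-stable $p$-closed sets. Let $E_\Gamma$ be the span of the indicator functions of all $T\in\cP_p$, for all $p$. Since $\log|\ell|=\sum_pv_p(\ell)\log p$, Lemma \ref{lem:Valuation} shows that $E_\Gamma$ contains the required vectors.

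Each $\cP_p$ has at most one member of size greater than $2^{n-1}$. We may omit these members if we add the constant function. Fix $d\geq1$. The remaining pairs $(p,T)$ are of three kinds.
\begin{itemize}
\item Suppose $p\le2^{n/4}$. By Lemma \ref{lem:FewBlocks}, there are at most $17n2^{11n/12}$ such pairs.
\item Suppose $p>2^{n/4}$ and $|T|\le d|\Gamma|$. Then $T$ meets at most $d$ orbits of $\sigma$, so $T\subseteq Z_d$. These sets span a space of dimension at most $|Z_d|/|\Gamma|$, which is $o(2^n/|\Gamma|)$ by Lemma \ref{lem:SmallBlocks}.
\item Suppose $p>2^{n/4}$ and $d|\Gamma|<|T|\le2^{n-1}$. For large $n$, Lemma \ref{lem:Crossing} gives $\chi(T)\log p\ge n^2d|\Gamma|(\log2)/20$. By Lemma \ref{lem:Budget}, there are $O(2^n/(d|\Gamma|))$ such pairs.
\end{itemize}
Thus $\limsup_n2^{-n}|\Gamma|\dim E_\Gamma=O(1/d)$, and $d$ is arbitrary.
\end{proof}

\section{Local analysis at the infinite place}\label{sec:Infinite}
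We now work over $\C$. Let $\Psi:\C\setminus M\to\{|\zeta|>1\}$ be the Douady--Hubbard uniformization \cite{DH}, which satisfies $\Psi(c)/c\to1$ at infinity. The \emph{parameter ray} of angle $\theta$ is the set $\{\Psi^{-1}(Re^{2\pi i\theta}):R>1\}$. The domain $\cE=\{\lambda:c(\lambda)\notin M\}$ is a connected unramified double cover of $\C\setminus M$. So there is a conformal isomorphism
\[
\xi:\cE\to\{|\xi|>1\},\qquad\xi^2=-\Psi(c),\qquad\lambda/(2\xi)\to1\text{ at infinity}.
\]
The series $z_s$ converge for large $\lambda$, and by (D3) they continue analytically to $\cE$. As functions of $\xi$, they satisfy $z_{-s}(\xi)=z_s(-\xi)$. For a function $h$ on $Y(\C)$ and $s\in\Sigma$, we put $h_s(\xi)=h(z_s,c)$.

\subsection{An energy identity}
Let $\cH_\Gamma$ be the space of real $\Gamma$-invariant harmonic functions $h$ on $Y(\C)$ for which there is a vector $m=(m_s)\in\R^\Sigma$ with
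\[
h_s-m_s\log|\lambda|\to0\quad\text{as }\lambda\to\infty,\qquad\text{for all }s\in\Sigma.
\]
The vector $m$ is invariant under $\pm\Gamma$, and it determines $h$ by the maximum principle. We give $\cH_\Gamma$ the Euclidean norm $\|m\|^2=\sum_sm_s^2$. For $h\in\cH_\Gamma$ we have expansions
\begin{equation}\label{eq:Expansion}
h_s(\xi)=m_s\log(2|\xi|)+\re\sum_{j\ge1}\beta_{j,s}\,\xi^{-j}\qquad(|\xi|>1),
\end{equation}
with $\beta_{j,-s}=(-1)^j\beta_{j,s}$. Let $Y_M$ be the part of $Y(\C)$ lying over $M$.

\begin{lem}\label{lem:Energy}
Let $h\in\cH_\Gamma$. Then
\begin{equation}\label{eq:Energy}
\frac1\pi\int_{Y_M}|\nabla h|^2+\frac12\sum_{s\in\Sigma}\sum_{j\ge1}j|\beta_{j,s}|^2=(\log2)\|m\|^2.
\end{equation}
Moreover there is an absolute constant $\kappa$ such that, for each $c\in M$, the sum of $h^2$ over the fiber of $Y$ above $c$ is at most $\kappa\|m\|^2$.
\end{lem}

\begin{proof}
Pull $h$ back to the smooth curve $Y'$. For $R>1$, apply Green's formula to the compact region obtained by removing all points with $|\xi|>R$. By \eqref{eq:Expansion}, the Dirichlet integral over this region is
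\[
2\pi\sum_s\Bigl(m_s^2\log(2R)-\frac12\sum_jj|\beta_{j,s}|^2R^{-2j}\Bigr).
\]
As $R\downarrow1$, the region decreases to a double cover of $Y_M$. This gives \eqref{eq:Energy}.

The sum of $h^2$ over the fiber, with multiplicity, is a continuous subharmonic function of $c$. On the curve $|\xi|=2$, which surrounds $M$, it is $O(\|m\|^2)$ by \eqref{eq:Expansion}, \eqref{eq:Energy} and Cauchy--Schwarz. The maximum principle gives the second claim.
\end{proof}

\subsection{Rays landing on hyperbolic components}\label{sec:Rays}
Let $W$ be a hyperbolic component of $M$ of period $k\ge2$. We use the following known facts.
\begin{itemize}
\item[(R1)] The multiplier of the attracting cycle maps $W$ conformally onto the unit disk, and extends to a homeomorphism of the closures. Exactly two parameter rays land at the root of $W$. Their angles have binary expansions $0.A_0A_0\ldots<0.A_1A_1\ldots$, for binary strings $A_0,A_1$ of length $k$. Every angle of exact period $k$ under doubling arises from exactly one $W$ \cite{DH,SchleicherRays}.
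\item[(R2)] For irrational $\alpha\in(0,1)$, put $d_q=\lfloor(q+1)\alpha\rfloor-\lfloor q\alpha\rfloor$. The parameter ray of angle
\[
\theta_W(\alpha)=0.A_{d_1}A_{d_2}A_{d_3}\ldots
\]
lands at the point $c_\alpha\in\partial W$ of multiplier $e^{2\pi i\alpha}$. The map $\theta_W$ is strictly increasing and takes irrational values. See \cite{Douady,BS} for the angles, and \cite[Cor.~5.5]{SchleicherFibers} for landing.
\item[(R3)] If $c\in M$ has no parabolic cycle, then each periodic dynamic ray of $f_c$ lands at a repelling periodic point \cite[Thm.~18.10]{Milnor}. For all nearby parameters, the ray of the same angle lands at the analytic continuation of that point \cite[Lem.~B.1]{GM}.
\item[(R4)] If $c$ lies on the parameter ray of angle $\theta$, then the dynamic rays of angles $\theta/2$ and $(\theta+1)/2$ meet at $0$ and cut the plane in two \cite{LS,BuffTan}. The two sides contain the two components of the set where the Green function is less than its value at $0$.
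\end{itemize}
In (R4), the points $z_s$ and $z_{s'}$ lie on the same side if and only if $s_0=s_0'$. Indeed, this holds for large $\lambda$, and the partition of the periodic points between the two components is locally constant on $\cE$.

For a prime $k$, there are $2^{k-1}-1$ components $W$ of period $k$. Let $\nu_k$ be the law of $\theta_W(\alpha)\in\R/\Z$, where $W$ and $\alpha$ are chosen uniformly and independently.

\begin{lem}\label{lem:Capacity}
The sum $I(\nu_k)=\sum_{l\ge1}|\widehat{\nu_k}(l)|^2/l$ tends to $0$ as $k\to\infty$ through the primes.
\end{lem}

\begin{proof}
Let $\pi_k(j)$ be the probability that two independent samples from $\nu_k$ share their first $j$ binary digits. The Fej\'er kernel of order $2^{j+1}$ is $O(2^j/(1+t^2))$ on differences of points whose dyadic intervals of length $2^{-j}$ are $t$ steps apart on the circle. Integrating it against $\nu_k\times\nu_k$ and using Cauchy--Schwarz gives $\sum_{1\le l\le2^j}|\widehat{\nu_k}(l)|^2=O(2^j\pi_k(j))$. Hence, for any $j_0$,
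\begin{equation}\label{eq:Tail}
\sum_{l>2^{j_0}}|\widehat{\nu_k}(l)|^2/l=O\Bigl(\sum_{j>j_0}\pi_k(j)\Bigr).
\end{equation}

By (R1), the first $k$ digits of a sample are uniformly distributed on the $2^k-2$ nonconstant strings. So $\nu_k$ converges weakly to Lebesgue measure, and $\pi_k(j)\le2^{1-j}$ for $j\le k$.

For $i\ge1$, the first $ik$ digits determine $W$ and $d_1,\ldots,d_i$. They therefore determine the Farey interval of order $i$ that contains $\alpha$. Such an interval is determined by the denominators $a,b\le i$ of its endpoints. These satisfy $a+b>i$, and the interval has length $1/(ab)$. If $a\le b$, then $b>i/2$ and there are at most $a$ choices of $b$. So the sum of the squared lengths is at most $8(1+\log i)/i^2$, which is summable in $i$. It follows that $\sum_{j\ge k}\pi_k(j)=O(k2^{-k})$.

Thus \eqref{eq:Tail} is $O(2^{-j_0}+k2^{-k})$. The finitely many terms with $l\le2^{j_0}$ tend to zero by weak convergence, and $j_0$ is arbitrary.
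\end{proof}

\subsection{Two labellings of the sheets}\label{sec:Labels}
Fix $W$. There are no parabolic cycles over $W$ or over the points $c_\alpha$, so $Y$ is unramified there. The part of $Y$ over $W$ consists of $|\Sigma|$ disks, which we call \emph{sheets}.

For irrational $\alpha$, put $\xi_\alpha=ie^{\pi i\theta_W(\alpha)}$. As $R\downarrow1$, the points $(z_s,c)$ with $\xi=R\xi_\alpha$ converge to the distinct points of the fiber over $c_\alpha$. Each point of this fiber also lies in the closure of exactly one sheet. We obtain a bijection
\[
x\mapsto s(x,\alpha)
\]
from the set of sheets to $\Sigma$. It is a Borel function of $\alpha$, because it is defined by pointwise limits and $\theta_W$ is monotone.

\begin{lem}\label{lem:Mixing}
Fix $W$ and irrational numbers $\alpha\ne\alpha'$ in $(0,1)$. The number of sheets $x$ for which $s(x,\alpha)$ and $s(x,\alpha')$ lie in the same orbit of $\pm\langle\sigma\rangle$ is $o(2^n)$.
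\end{lem}

\begin{proof}
Put $\theta=\theta_W(\alpha)$ and $\theta'=\theta_W(\alpha')$. Let $\cA=\{\varphi\in\R/\Z:2^n\varphi=\varphi\}$. For $\varphi\in\cA$, write $\varphi_i=0.e_ie_{i+1}\ldots\in[0,1)$ for the representative of $2^i\varphi$. Let $I_\theta(\varphi)\in\Omega$ be the \emph{itinerary} of $\varphi$ with respect to the two semicircles with endpoints $\theta/2$ and $(\theta+1)/2$. Explicitly,
\begin{equation}\label{eq:Itinerary}
I_\theta(\varphi)_i=(-1)^{e_i}\sgn(\varphi_{i+1}-\theta).
\end{equation}
We will use twice that only $o(2^n)$ elements of $\cA$ have an orbit avoiding a given nonempty open arc. This holds because their binary expansions omit a fixed string.

\smallskip\noindent\emph{Step 1: Few rays land together.} By (R3), the landing point of the dynamic ray of angle $\varphi\in\cA$ is a holomorphic function of $c$ near $W\cup\{c_\alpha,c_{\alpha'}\}$, and is a simple root of $f_c^n(z)-z$. Suppose that distinct $\varphi,\psi\in\cA$ land together at some parameter in $W$. Then they land together throughout $W$, and hence near $c_\alpha$ and $c_{\alpha'}$. By (R4), $I_\theta(\varphi)=I_\theta(\psi)$ and $I_{\theta'}(\varphi)=I_{\theta'}(\psi)$.

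Choose $i$ minimizing $\epsilon=\dist(\varphi_i,\psi_i)>0$. The points $\varphi_{i-1}$ and $\psi_{i-1}$ lie in one open semicircle, which doubling maps bijectively onto $\R/\Z\setminus\{\theta\}$. So the arc from $\varphi_i$ to $\psi_i$ that avoids $\theta$ has length at least $2\epsilon$. Hence the arc of length $\epsilon$ contains $\theta$. It also contains $\theta'$, for the same reason. Thus $\epsilon\ge\dist(\theta,\theta')$.

Choose $t\ge1$ with $2^{-t}<\dist(\theta,\theta')$, and let $S=((\theta-1)/2,\theta/2)$. An angle and its first $t-1$ iterates all lie in $S$ if and only if it lies in the arc $2^{1-t}S$, of length $2^{-t}$. If some $\varphi_i$ lay in this arc, then so would $\psi_i$, which is impossible. So the orbit of $\varphi$ avoids a fixed arc.

It follows that all but $o(2^n)$ angles $\varphi\in\cA$ have exact period $n$ and share their landing point with no other angle in $\cA$. The landing point of such an angle has exact period $n$, so it defines a sheet $x_\varphi$. These sheets are distinct, and therefore include all but $o(2^n)$ sheets. By (R3) and (R4),
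\[
s(x_\varphi,\alpha)=\pm I_\theta(\varphi)\qquad\text{and}\qquad s(x_\varphi,\alpha')=\pm I_{\theta'}(\varphi).
\]

\smallskip\noindent\emph{Step 2: Few itineraries agree.} It remains to count the $\varphi\in\cA$ such that $I_\theta(\varphi)=\pm\sigma^jI_{\theta'}(\varphi)$ for some $j$. If $j=0$, then by \eqref{eq:Itinerary} the orbit of $\varphi$ avoids one of the two arcs between $\theta$ and $\theta'$. This gives $o(2^n)$ angles.

Otherwise we may assume $1\le j\le n/2$, after exchanging $\theta$ and $\theta'$ if necessary. For a fixed choice of sign, the condition is
\begin{equation}\label{eq:Agree}
(-1)^{e_i}\sgn(\varphi_{i+1}-\theta)=\pm(-1)^{e_{i+j}}\sgn(\varphi_{i+j+1}-\theta')\qquad\text{for all }i.
\end{equation}
Let $v$ and $v'$ consist of the first $L$ binary digits of $\theta$ and $\theta'$. These angles are irrational, so we may fix $L$ such that any two occurrences of $v$ in a string start at least $8$ places apart, and likewise for $v'$.

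Choose the last $j+L$ of the digits $e_0,\ldots,e_{n-1}$ freely, and choose the others from right to left. At each step, \eqref{eq:Agree} determines $e_i$ from the digits already chosen, unless $e_{i+1}\ldots e_{i+L}=v$ or $e_{i+j+1}\ldots e_{i+j+L}=v'$. Along any sequence of choices, these exceptions occur at most $2(n/8+1)$ times. So there are at most $2^{3n/4+L+2}$ solutions. The sum over all $j$ and both signs is $o(2^n)$.
\end{proof}

\subsection{The dimension of \texorpdfstring{$\cH_\Gamma$}{H}}
We now bound one trace in two ways, from outside $M$ and from inside $M$.

\begin{prop}\label{prop:Infinite}
We have $\dim\cH_\Gamma=o(2^n/|\Gamma|)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Capacity}, fix a prime $k$, independent of $n$, with $I(\nu_k)\le(\log2)/4$. For a component $W$ of period $k$ and $h\in\cH_\Gamma$, define
\[
\Theta_W(h)=\int_0^1\sum_{s\in\Sigma}m_s\,h_s(\xi_\alpha)\,d\alpha,\qquad\text{where }h_s(\xi_\alpha)=\lim_{R\downarrow1}h_s(R\xi_\alpha).
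\]
Let $\Theta(h)$ be the average of $\Theta_W(h)$ over these components.

\smallskip\noindent\emph{The bound from outside.} Put $B_j=\sum_sm_s\beta_{j,s}$. The symmetry $s\mapsto-s$ shows that $B_j=0$ for odd $j$. By Cauchy--Schwarz and \eqref{eq:Energy}, we have $\sum_{l\ge1}l|B_{2l}|^2\le(\log2)\|m\|^4$. For $R>1$, \eqref{eq:Expansion} gives
\[
\sum_sm_sh_s(R\xi_\alpha)=\|m\|^2\log(2R)+\re\sum_{l\ge1}B_{2l}\,(-R^2)^{-l}e^{-2\pi il\theta_W(\alpha)}.
\]
Average over $\alpha$ and $W$, and let $R\downarrow1$. The limit may be taken inside the integral, since $h$ is bounded on compact sets. We obtain
\begin{equation}\label{eq:Lower}
\Theta(h)\ge(\log2)\|m\|^2-\Bigl(\sum_ll|B_{2l}|^2\Bigr)^{1/2}I(\nu_k)^{1/2}\ge\frac{\log2}2\,\|m\|^2.
\end{equation}

\smallskip\noindent\emph{The bound from inside.} Fix $W$. Using the multiplier as a coordinate, we regard the restriction of $h$ to a sheet $x$ as a bounded harmonic function on the unit disk. Let $H_x(\alpha)$ be its boundary value at $e^{2\pi i\alpha}$, and put $\mu_x(\alpha)=m_{s(x,\alpha)}$. By the definition of $s(x,\alpha)$ and Parseval's identity,
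\begin{equation}\label{eq:Parseval}
\Theta_W(h)=\sum_x\int_0^1H_x(\alpha)\mu_x(\alpha)\,d\alpha=\sum_x\sum_{j\in\Z}\widehat{H_x}(j)\,\overline{\widehat{\mu_x}(j)}.
\end{equation}
The Dirichlet integral of $h$ over the sheet $x$ is $2\pi\sum_j|j||\widehat{H_x}(j)|^2$. So Lemma \ref{lem:Energy} and the bijectivity of $x\mapsto s(x,\alpha)$ give
\begin{equation}\label{eq:Three}
\sum_{x,j}|j||\widehat{H_x}(j)|^2\le\|m\|^2,\qquad\sum_{x,j}|\widehat{H_x}(j)|^2\le\kappa\|m\|^2,\qquad\sum_{x,j}|\widehat{\mu_x}(j)|^2=\|m\|^2.
\end{equation}
By the first and third of these, the terms of \eqref{eq:Parseval} with $|j|>100$ contribute at most $\|m\|^2/10$.

Let $h^1,\ldots,h^r$ be an orthonormal basis of $\cH_\Gamma$, with associated vectors $m^a$ and functions $H_x^a$, $\mu_x^a$. Let $(\mathbf e_s)$ be the standard basis of $\C^\Sigma$, and let $\Pi$ be the orthogonal projection onto the $\pm\Gamma$-invariant vectors. The $m^a$ are real orthonormal vectors in the image of $\Pi$. Bessel's inequality therefore gives
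\[
\sum_{a=1}^r|\widehat{\mu_x^a}(j)|^2\le\Bigl\|\int_0^1e^{-2\pi ij\alpha}\,\Pi\mathbf e_{s(x,\alpha)}\,d\alpha\Bigr\|^2.
\]
The inner product $\langle\Pi\mathbf e_s,\Pi\mathbf e_{s'}\rangle$ vanishes unless $s'\in\pm\Gamma s$, and in that case it lies in $[0,1/|\Gamma|]$. Summing over $x$, we get for every $j$ that
\[
\sum_{a,x}|\widehat{\mu_x^a}(j)|^2\le\frac1{|\Gamma|}\int_0^1\!\!\int_0^1\#\{x:s(x,\alpha')\in\pm\Gamma s(x,\alpha)\}\,d\alpha\,d\alpha'\le\epsilon_n\frac{2^n}{|\Gamma|}.
\]
Here $\epsilon_n\to0$, by Lemma \ref{lem:Mixing} and dominated convergence. We may use the same $\epsilon_n$ for all of the finitely many $W$. Applying Cauchy--Schwarz and the second bound in \eqref{eq:Three} to the terms with $|j|\le100$, we find
\begin{equation}\label{eq:Upper}
\sum_{a=1}^r\Theta_W(h^a)\le\frac r{10}+(\kappa r)^{1/2}\Bigl(201\,\epsilon_n\frac{2^n}{|\Gamma|}\Bigr)^{1/2}.
\end{equation}

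By \eqref{eq:Lower}, the left side of \eqref{eq:Upper} is at least $r(\log2)/2$ on average over $W$. Since $(\log2)/2>1/10$, we conclude that $r=O(\epsilon_n2^n/|\Gamma|)$.
\end{proof}

\section{Application: The ranks of the unit and cuspidal groups}\label{sec:Proofs}

\subsection{Units and cusps}
Let $u_1,\ldots,u_t\in\cO(Y/\Gamma)^\times$ represent a basis of the free abelian group $U_\Gamma$. Their divisors are linearly independent. So the harmonic functions $\log|u_j|$ span a real vector space of dimension $t$. Consider the linear map on this space given by
\[
\sum_ja_j\log|u_j|\ \longmapsto\ \Bigl(\sum_ja_j\log|\ell_s(u_j)|\Bigr)_{s\in\Sigma}.
\]
Its image lies in $E_\Gamma$. Its kernel lies in $\cH_\Gamma$, because on the branch $s$ we have
\[
\log|u_j|=m_s(u_j)\log|\lambda|+\log|\ell_s(u_j)|+o(1)\qquad(\lambda\to\infty).
\]
By Propositions \ref{prop:Finite} and \ref{prop:Infinite},
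\[
\rank U_\Gamma\le\dim E_\Gamma+\dim\cH_\Gamma=o(2^n/|\Gamma|).
\]
The two choices of $\Gamma$ give Theorem \ref{thm:Units}. Equation \eqref{eq:Ranks} then gives $\rank C_\Gamma=(1+o(1))2^{n-1}/|\Gamma|$, which is Theorem \ref{thm:Main}.\qed

\subsection{Dynatomic fields}
Let $K$ be as in Corollary \ref{cor:Fields}, and let $S\subseteq K^\times$ be the image of $\cO(Y_1(n))^\times$. The group $S/\Q^\times$ has rank $o(2^n)$ by Theorem \ref{thm:Units}. The map $S\cap\cO_K^\times\to S/\Q^\times$ has kernel $\{\pm1\}$, so $S\cap\cO_K^\times$ also has rank $o(2^n)$. On the other hand $[K:\Q]=|\Sigma|$, so Dirichlet's theorem gives $\rank\cO_K^\times\ge|\Sigma|/2-1$. This proves Corollary \ref{cor:Fields}.\qed

\end{document}
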